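\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\En}{\mathbf E_N}
\newcommand{\CP}{C_{{\rm P},1}}
\newcommand{\rD}{r_{\rm D}}
\newcommand{\iu}{\mathrm i}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[A short proof of uniform inequalities for the Coulomb gas]{A short proof of the uniform log-Sobolev and transport-information inequalities for the Coulomb gas on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
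Guillin, Liu, Nectoux and Wu proved Poincar\'e, transport-information and log-Sobolev inequalities, uniform in the number of particles, for the mean-field Coulomb gas on $\T^3$ with small charge. We give a short proof of the three inequalities, under the same assumptions and with constants at least as good. The uniform bound on the partition function, which they import from a cluster expansion, is obtained by two integrations by parts, following an idea of Mermin. The resulting log-Sobolev constant is explicit, and it is small enough to make their transport-information inequality a corollary. One further lemma extends the log-Sobolev inequality to every charge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and functional inequalities}
The torus $\T^n=\rr^n/\zz^n$ carries its flat metric and its Haar probability measure $dx$, and $\|\cdot\|_p$ is the norm of $L^p(dx)$. We write $W_2$ for the quadratic Wasserstein distance and $H(\nu|\mu)$ for the relative entropy. For a probability measure $\mu$, set
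$$
\EE_\mu[f]=\mu(|\nabla f|^2),\qquad \Ent_\mu(F)=\mu(F\log F)-\mu(F)\log\mu(F).
$$
The information $I(\nu|\mu)$ equals $\EE_\mu[h]$ if $\nu=h^2\mu$ with $h\ge0$ of finite energy, and $+\infty$ otherwise. The \emph{Poincar\'e}, \emph{log-Sobolev} and $W_2I$ inequalities with constant $C$ are, respectively,
$$
\var_\mu(f)\le C\,\EE_\mu[f],\qquad \Ent_\mu(f^2)\le2C\,\EE_\mu[f],\qquad W_2^2(\nu,\mu)\le(2C)^2I(\nu|\mu).
$$
We use four classical facts, for which \cite{BGL} is a general reference.
\begin{enumerate}
\item[(\textbf{F1})] On $\T^3$, $\Ent_{dx}(g^2)\le\frac1{2\pi^2}\|\nabla g\|_2^2$. This is the sharp inequality on the circle \cite{Weissler}, tensorized.
\item[(\textbf{F2})] (Rothaus' lemma, \cite{Rothaus}, \cite[Lemma 5.1.4]{BGL}) For bounded $f$ and every $a\in\rr$,
$$\Ent_\mu(f^2)\le\Ent_\mu\big((f-a)^2\big)+2\mu\big((f-a)^2\big).$$
\item[(\textbf{F3})] For the product measure $dx=dx^1\cdots dx^N$, one has $\Ent_{dx}(F)\le\sum_i\int\Ent_{dx^i}(F)\,dx$. The same holds for the variance.
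\item[(\textbf{F4})] (Otto-Villani theorem, \cite{OV}; see \cite{GL} for arbitrary $\mu$) If $\mu$ satisfies the log-Sobolev inequality with constant $C$ for Lipschitz functions, then $W_2^2(\nu,\mu)\le2C\,H(\nu|\mu)$ for all $\nu$.
\end{enumerate}

\subsection{The Coulomb gas on the torus}
Let $W$ be the solution of $-\Delta W=4\pi(\delta_0-1)$ on $\T^3$ with mean zero, so that $\hat W(k)=1/(\pi|k|^2)$ for $k\ne0$. It is even and smooth away from the origin, and $W(x)-|x|^{-1}$ is smooth near the origin. Put $W_*=\min W<0$. We shall need the rough bounds
\begin{equation}\label{eq:num}
\|W\|_2^2\le3,\qquad W_*\ge-2,
\end{equation}
which are checked in the appendix.

Fix $N\ge2$ and a charge $\Gamma>0$, and let $c=\Gamma/(N-1)$. The energy, the partition function and the Coulomb gas on $(\T^3)^N$ are
$$
\En(x)=c\sum_{i<j}W(x^i-x^j),\qquad Z_N(t)=\int e^{-t\En}dx,\qquad \mu_N=\frac{e^{-\En}}{Z_N(1)}\,dx.
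$$
Let $\DD$ be the open set of configurations without collision. The finite energy space $H^1(\mu_N)$ consists of the $f\in L^2(\mu_N)$ whose distributional gradient on $\DD$ belongs to $L^2(\mu_N)$.

Given the other particles, $x^i$ has the law
$$
\mu_i=\frac{e^{-V_i}}{z_i}\,dx^i,\qquad V_i=c\sum_{j\ne i}W(x^i-x^j),\qquad z_i=\int e^{-V_i}dx^i .
$$
Thus $\mu_i(f)$ is a conditional expectation under $\mu_N$. From $V_i\ge\Gamma W_*$, $\int V_i\,dx^i=0$ and Jensen's inequality,
\begin{equation}\label{eq:z}
e^{-V_i}\le M,\qquad 1\le z_i\le M,\qquad\text{where } M:=e^{-\Gamma W_*}\le e^{2\Gamma}.
\end{equation}

\subsection{Objectives: one mechanism for both inequalities}
Our purpose is to simplify the proof of the two main theorems of Guillin, Liu, Nectoux and Wu \cite{GLNW}. That proof has two long parts. The log-Sobolev inequality rests on the bound $\sup_NZ_N(3)<\infty$, which is taken from Wang and Zhao \cite{WZ}. The $W_2I$ inequality has a separate proof, through a one-particle transport inequality, a weighted $H^{-1}$ estimate, the Hamilton-Jacobi equation and a tensorization theorem for $W_2$. Two observations replace these parts.

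\emph{An exact identity.} Since $\Delta W$ is constant away from the origin, the mean square of a Fourier mode of the forces can be computed exactly. The fact that it is nonnegative gives $\log Z_N(t)\le6t^2\Gamma^2$.

\emph{A good centering.} For one particle, we subtract from $f$ the constant that gives its ground state transform Lebesgue mean zero. This centering is used for the variance in \cite{GLNW}. It also controls the entropy, with a constant so small that the log-Sobolev constant of $\mu_N$ falls below the $W_2I$ constant of \cite{GLNW}. No transport estimate other than (\textbf{F4}) is then needed.

\subsection{Main results}
For $\Gamma<2\pi$, the constants of \cite{GLNW} are
\begin{gather*}
\CP=\frac1{2\pi(2\pi-\Gamma)},\qquad C_{W_2I,1}=\sqrt{\Big(\frac38+24\CP\Big)\CP},\qquad \rD=\Gamma M\|W\|_1,\\
r_{W_2}=\Gamma\sqrt M\,\sqrt{\frac73\big[1+(1+2\pi\Gamma)\CP\big]}\ \sup_{|e|=1}\|e\cdot\nabla W\|_{6/5}.
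\end{gather*}
Since $\|W\|_1\ge\hat W(1,0,0)=1/\pi$, the condition $\Gamma M\|W\|_1<1$ by itself implies $\Gamma<\pi$ and $\CP\le1/(2\pi^2)$. The next two statements contain \cite[Theorems 1.1 and 1.2]{GLNW}.

\begin{thm}\label{T1}
Let $\Gamma<2\pi$ and $N\ge2$.
\begin{enumerate}
\item If $\rD<1$, then for all $f\in H^1(\mu_N)$,
$$\var_{\mu_N}(f)\le\frac{\CP}{1-\rD}\,\EE_{\mu_N}[f].$$
\item If $r_{W_2}<1$, then for every probability measure $\nu$ on $(\T^3)^N$,
$$
W_2^2(\nu,\mu_N)\le(2C)^2I(\nu|\mu_N),\qquad C=\frac{5\,\CP}{1-r_{W_2}}\le\frac{C_{W_2I,1}}{1-r_{W_2}}.
$$
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
If $\rD<1$, then for all $N\ge2$ and $f\in H^1(\mu_N)$,
$$
\Ent_{\mu_N}(f^2)\le2C_{\rm LS}\,\EE_{\mu_N}[f],\qquad C_{\rm LS}=\Big(4+12\Gamma+\frac{2+D}{2(1-\rD)}\Big)\CP,
$$
where $D:=\sup_{N\ge2}\log\big(Z_N(1)Z_N(3)\big)\le60\,\Gamma^2$.
\end{thm}

This constant is smaller than the one in \cite{GLNW}, see Remark~\ref{rem:compare}. If explicit constants are not required, the assumption on the charge can be dropped.

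\begin{thm}\label{T3}
For every $\Gamma>0$, the measures $\mu_N$, $N\ge2$, satisfy the log-Sobolev inequality on $H^1(\mu_N)$ with a constant depending only on $\Gamma$.
\end{thm}

\subsection{Related literature}
We keep the outline of the log-Sobolev proof of \cite{GLNW}, which comes from Rosenzweig's work on the planar gas \cite{Ros}. The entropy is tensorized up to an additive defect, and a Poincar\'e inequality absorbs the defect. The combination of the ground state transformation with Dobrushin's condition \cite{Dob} for Coulomb gases is due to Becker and Menegaki \cite{BM}. That Dobrushin's condition tensorizes the variance is a theorem of Wu \cite{Wu}, and we include the standard contraction argument for the case at hand.

Uniform bounds on the partition function were proved by Duerinckx and Jabin \cite{DJ} at high temperature. At all temperatures they were proved by Wang and Zhao \cite{WZ}, with a Mayer-Penrose expansion, and by Delgadino, Gvalani and Rosenzweig \cite{DGR}, with exponential inequalities for $U$-statistics. The last two works allow Riesz kernels and general backgrounds. Our Lemma~\ref{lem:Z} is specific to the Coulomb kernel with uniform background, and we do not revisit the extensions of \cite{GLNW} to other kernels. The idea of the lemma is Mermin's \cite{Mermin}, who showed that Debye-H\"uckel theory gives lower bounds for the one-component plasma. We prove a periodic version for finite $N$.

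The log-Sobolev inequality at every temperature for periodic Coulomb gases is announced in \cite{Ros} as forthcoming work of Delgadino, Gvalani and Rosenzweig, with a Lean formalization. We have not seen that proof, and we claim no priority for Theorem~\ref{T3}. Our argument for it is a variant of the principle of Aida \cite{Aida} and Mathieu \cite{Mathieu} that a defective log-Sobolev inequality and a weak form of ergodicity give a spectral gap.

\subsection{Organization of the paper}
Section~\ref{sec:var} treats one particle and proves Theorem~\ref{T1}(1). Sections~\ref{sec:defect} to~\ref{sec:proofs} prove Theorem~\ref{T2} and deduce Theorem~\ref{T1}(2). Section~\ref{sec:ext} proves Theorem~\ref{T3} and is not used elsewhere.

\section{Tensorization of the variance: the uniform Poincar\'e inequality}\label{sec:var}

\subsection{The singular potential}\label{sec:sing}
For $\gamma>0$, the function $e^{-\gamma W}$ vanishes to infinite order at the origin, while the derivatives of $W$ grow only like powers of $1/|x|$. Hence $e^{-\En}$ times any polynomial in the derivatives of $\En$ extends by zero to a smooth function on $(\T^3)^N$. The same holds for $V_i$ on $\T^3$. We may therefore integrate by parts against $\mu_N$ and $\mu_i$ with no boundary term, using the value $\Delta W=4\pi$.

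The space $C_c^\infty(\DD)$ is dense in $H^1(\mu_N)$. Indeed, by truncation it suffices to approximate a bounded $f$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $\nabla\En\in L^2(\mu_N)$, the functions $f\chi(\En/n)$ converge to $f$ in $H^1(\mu_N)$. They have compact support in $\DD$ and can be mollified there. By this density and Fatou's lemma, it is enough to prove the Poincar\'e and log-Sobolev inequalities for Lipschitz functions. \emph{From now on, $f$ is Lipschitz.}

\subsection{Poincar\'e and log-Sobolev inequalities for one particle}

\begin{prop}\label{prop:one}
If $\Gamma<2\pi$, then for every $i$ and all positions of the other particles,
$$
\var_{\mu_i}(f)\le\CP\,\EE_{\mu_i}[f],\qquad \Ent_{\mu_i}(f^2)\le(4+12\Gamma)\,\CP\,\EE_{\mu_i}[f].
$$
\end{prop}

\begin{proof}
We drop the index $i$ and write $\mu=\varphi^2dx$, with $\varphi=z^{-1/2}e^{-V/2}$.

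\textbf{Step 1. Comparison with the Haar measure.} For $a\in\rr$, let $g=(f-a)\varphi$. Then $\varphi\nabla f=\nabla g+\frac12g\nabla V$. In the integral of the square, the cross term is $\frac12\int\nabla(g^2)\cdot\nabla V\,dx=-2\pi\Gamma\|g\|_2^2$, because $\Delta V=4\pi\Gamma$. Therefore
\begin{equation}\label{eq:gs}
\|\nabla g\|_2^2\le\EE_\mu[f]+2\pi\Gamma\|g\|_2^2 .
\end{equation}
Moreover $\Ent_\mu((f-a)^2)=\Ent_{dx}(g^2)+\int(V+\log z)g^2dx$. By (\textbf{F1}), the Cauchy-Schwarz inequality and \eqref{eq:z},
\begin{equation}\label{eq:ent1}
\Ent_\mu\big((f-a)^2\big)\le\frac1{2\pi^2}\|\nabla g\|_2^2+\Gamma\|W\|_2\|g\|_4^2+2\Gamma\|g\|_2^2 .
\end{equation}

\textbf{Step 2. Centering.} Choose $a$ so that $\int g\,dx=0$, and set
$$\Theta:=\frac{\|\nabla g\|_2^2}{4\pi^2}=\sum_{k\ne0}|k|^2|\hat g(k)|^2\ge\|g\|_2^2.$$
Then \eqref{eq:gs} gives $\Theta\le\CP\,\EE_\mu[f]$. The first claim follows, since $\var_\mu(f)\le\mu((f-a)^2)=\|g\|_2^2$. By the Hausdorff-Young and H\"older inequalities,
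$$
\|g\|_4^2\le\Big(\sum_{k\ne0}|\hat g(k)|^{4/3}\Big)^{3/2}\le\Big(\sum_{k\ne0}|k|^{-4}\Big)^{1/2}\Theta=\pi\|W\|_2\,\Theta .
$$
Now (\textbf{F2}), \eqref{eq:ent1} and \eqref{eq:num} give $\Ent_\mu(f^2)\le(2+3\pi\Gamma+2\Gamma+2)\Theta\le(4+12\Gamma)\Theta$.
\end{proof}

\subsection{Dobrushin's contraction and the uniform Poincar\'e inequality}

\begin{proof}[Proof of Theorem~\ref{T1}(1)]
\textbf{Step 1. Moving one particle.} Let $e^{-V}/z$ and $e^{-V'}/z'$ be the densities of $\mu_i$ for two configurations that differ only in $x^j$, $j\ne i$. By symmetry, assume $z\ge z'$. Using \eqref{eq:z} and $\int(V'-V)\,dx^i=0$, we bound their total variation distance by
\begin{equation}\label{eq:tv}
\int\Big(\frac{e^{-V}}z-\frac{e^{-V'}}{z'}\Big)_+\le\int\big(e^{-V}-e^{-V'}\big)_+\le M\int(V'-V)_+=\frac M2\|V'-V\|_1\le\frac{\rD}{N-1}.
\end{equation}

\textbf{Step 2. Contraction.} Let $\delta_j(f)$ be the supremum of $|f(x)-f(y)|$ over the pairs $x,y$ that differ only in the $j$-th particle, and let $\delta(f)=\sum_j\delta_j(f)$. We have $\delta_i(\mu_i(f))=0$ and, by \eqref{eq:tv},
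$$\delta_j(\mu_i(f))\le\delta_j(f)+\frac{\rD}{N-1}\,\delta_i(f),\qquad j\ne i.$$
This holds for any bounded measurable function. Hence the operator $Tf=\frac1N\sum_i\mu_i(f)$ satisfies $\delta(T^nf)\le\theta^n\delta(f)$, with $\theta=1-(1-\rD)/N$.

Normalize $f$ by $\mu_N(f)=0$ and $\mu_N(f^2)=1$. As an average of orthogonal projections, $T$ is self-adjoint and nonnegative on $L^2(\mu_N)$. Jensen's inequality for the spectral measure of $f$, together with $\mu_N(T^nf)=0$, gives
$$
\mu_N(fTf)^n\le\mu_N(fT^nf)\le\|T^nf\|_\infty\le\theta^n\delta(f).
$$
Letting $n\to\infty$, we obtain $\mu_N(fTf)\le\theta$. By Proposition~\ref{prop:one},
\[
1-\rD\le N\big(1-\mu_N(fTf)\big)=\sum_i\mu_N\big(\var_{\mu_i}(f)\big)\le\CP\,\EE_{\mu_N}[f].\qedhere
\]
\end{proof}

\begin{remark}
As on any weighted manifold, the Langevin diffusion with generator $\Delta-\nabla\En\cdot\nabla$, killed when it leaves $\DD$, is associated with the closure of $(\EE_{\mu_N},C_c^\infty(\DD))$. By Section~\ref{sec:sing}, the domain of this closure is $H^1(\mu_N)$. It contains the constants, which have zero energy, so no killing occurs. Theorem~\ref{T1}(1) thus says that the spectral gap satisfies $\lambda_1\ge(1-\rD)/\CP$, and the semigroup satisfies $\var_{\mu_N}(P_tu)\le e^{-2\lambda_1t}\var_{\mu_N}(u)$ for $u\in L^2(\mu_N)$.
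\end{remark}

\section{Tensorization of the entropy: the uniform log-Sobolev and $W_2I$ inequalities}

\subsection{Tensorization with a defect}\label{sec:defect}
The next lemma is the entropy comparison of \cite{Ros,GLNW}, in the only case that we need.

\begin{lem}\label{lem:defect}
For every $\Gamma>0$,
$$
\Ent_{\mu_N}(f^2)\le2\sum_i\mu_N\big(\Ent_{\mu_i}(f^2)\big)+\log\big(Z_N(1)Z_N(3)\big)\,\mu_N(f^2).
$$
\end{lem}

\begin{proof}
We may assume that $Q=f^2\mu_N$ is a probability measure. Its Lebesgue density $q$ is bounded, so all the terms below are finite. The conditional density of $x^i$ under $Q$ is
$$
\frac q{\int q\,dx^i}=\frac{f^2}{\mu_i(f^2)}\,\frac{e^{-V_i}}{z_i}.
$$
Take logarithms, integrate against $Q$ and sum over $i$. By (\textbf{F3}), $z_i\ge1$ and $\sum_iV_i=2\En$,
$$
\Ent_{dx}(q)+2Q(\En)\le\sum_i\mu_N\big(\Ent_{\mu_i}(f^2)\big).
$$
On the other hand,
\begin{align*}
\Ent_{\mu_N}(f^2)&=\Ent_{dx}(q)+Q(\En)+\log Z_N(1),\\
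0&\le\Ent_{dx}(q)+3Q(\En)+\log Z_N(3),
\end{align*}
since the last expression is the relative entropy of $Q$ with respect to the gas of charge $3\Gamma$. Adding these two lines proves the lemma.
\end{proof}

\subsection{The partition function bound}

\begin{lem}\label{lem:Z}
For all $\Gamma>0$, $t>0$ and $N\ge2$,
$$0\le\log Z_N(t)\le2t^2\Gamma^2\|W\|_2^2\le6t^2\Gamma^2 .$$
\end{lem}

\begin{proof}
The lower bound is Jensen's inequality. Replacing $\Gamma$ by $t\Gamma$, we may take $t=1$.

\textbf{Step 1. An identity for each Fourier mode.} Fix $k\in\zz^3\setminus\{0\}$, put $\xi=2\pi k$, and define
$$
e_j=e^{\iu\xi\cdot x^j},\qquad A=\sum_je_j,\qquad Y=\sum_je_j\nabla_j\En\in\mathbb C^3,\qquad s_k=\mu_N(|A|^2).
$$
We apply the formula $\mu_N(u\,\nabla_j\En)=\mu_N(\nabla_ju)$ twice. First,
$$
\mu_N(A\bar Y)=\sum_j\mu_N\big(\nabla_j(\bar e_jA)\big)=\iu\xi\,(N-s_k).
$$
Second,
\begin{align*}
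\mu_N(|Y|^2)&=\sum_j\mu_N\big(\nabla_j\cdot(e_j\bar Y)\big)\\
&=\iu\xi\cdot\mu_N(A\bar Y)-\iu\xi\cdot\mu_N\Big(\sum_j\nabla_j\En\Big)+\mu_N\Big(\sum_{j,l}e_j\bar e_l\,\nabla_j\cdot\nabla_l\En\Big).
\end{align*}
Translation invariance gives $\sum_j\nabla_j\En=0$. Since $\Delta W=4\pi$ away from the origin, we have $\nabla_j\cdot\nabla_l\En=4\pi c\,(N\mathbf 1_{j=l}-1)$ on $\DD$. We arrive at the identity
\begin{equation}\label{eq:mermin}
\mu_N(|Y|^2)=-|\xi|^2(N-s_k)+4\pi c\,(N^2-s_k).
\end{equation}
Its left-hand side is nonnegative, $s_k\ge0$, and $4\pi/|\xi|^2=\hat W(k)$. Hence
$$N-s_k\le cN^2\,\hat W(k).$$

\textbf{Step 2. Summation over the modes.} For $j\ne l$, the law of $x^j-x^l$ has a bounded density, so Parseval's identity gives $\mu_N(W(x^j-x^l))=\sum_{k\ne0}\hat W(k)\,\mu_N(e^{2\pi\iu k\cdot(x^j-x^l)})$. Summing over the pairs and using $\hat W\ge0$ and $cN\le2\Gamma$, we get
$$
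-\mu_N(\En)=\frac c2\sum_{k\ne0}\hat W(k)(N-s_k)\le\frac{c^2N^2}2\,\|W\|_2^2\le2\Gamma^2\|W\|_2^2 .
$$
Finally, $\log Z_N(1)=-\mu_N(\En)-H(\mu_N|dx)\le-\mu_N(\En)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{T2} and~\ref{T1}(2)}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{T2}]
Lemma~\ref{lem:Z} gives $0\le D\le6(1+9)\Gamma^2$. Apply (\textbf{F2}) with $a=\mu_N(f)$, and then Lemma~\ref{lem:defect} and Proposition~\ref{prop:one} to $f-a$. This gives
$$
\Ent_{\mu_N}(f^2)\le2(4+12\Gamma)\,\CP\,\EE_{\mu_N}[f]+(2+D)\var_{\mu_N}(f).
$$
Theorem~\ref{T1}(1) bounds the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(2)]
The Fourier coefficient of $\partial_1W$ at $(1,0,0)$ has modulus $2$, so $\|\partial_1W\|_{6/5}\ge2$. Since $2\sqrt{7/3}>3$, we have
$$3\Gamma\le3\Gamma\sqrt M\le r_{W_2}<1.$$
By \eqref{eq:num} and \eqref{eq:z}, it follows that $\sqrt M\,\|W\|_1\le e^{1/3}\sqrt3<3$, and so $\rD\le r_{W_2}$. Thus Theorem~\ref{T2} applies, and
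$$
(1-r_{W_2})\,C_{\rm LS}\le\big(4(1+3\Gamma)(1-3\Gamma)+1+30\Gamma^2\big)\CP\le5\,\CP .
$$
Also $5\,\CP\le C_{W_2I,1}$, because $\CP\le\frac38$. We conclude with (\textbf{F4}) and Theorem~\ref{T2}:
\[
W_2^2(\nu,\mu_N)\le2C_{\rm LS}\,H(\nu|\mu_N)\le(2C_{\rm LS})^2I(\nu|\mu_N).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
The log-Sobolev constant in \cite[Theorem 3.4]{GLNW} is $2C_{{\rm LS},1}+\frac{2+D'}{2(1-\rD)}\CP$, where $D'=\frac43\sup_N\log Z_N(3)$ and, by its definition there, $2C_{{\rm LS},1}\ge\frac32+\Gamma\|W\|_2$. Ours is smaller. Indeed, $Z_N(1)^3\le Z_N(3)$ gives $D\le D'$, and $(4+12\Gamma)\CP\le(2+6\Gamma)/\pi^2<\frac32+\Gamma\|W\|_2$ because $\|W\|_2\ge\sqrt6/\pi$.
\end{remark}

\subsection{Extension: arbitrary charge}\label{sec:ext}
Inequalities \eqref{eq:gs} and \eqref{eq:ent1} and Lemmas~\ref{lem:defect} and~\ref{lem:Z} hold for all $\Gamma$. What is missing for large $\Gamma$ is a Poincar\'e inequality, for one particle and for $N$ particles. The following lemma provides both.

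\begin{lem}\label{lem:tight}
Let $\mu=\varphi^2dx$ be a probability measure on $\T^n$ with $\varphi>0$ a.e., and let $K\ge1$. Assume that $\int\varphi^4dx\le K$ and that, for every Lipschitz $f\ge0$,
\begin{enumerate}
\item[(a)] $\Ent_\mu(f^2)\le K\big(\EE_\mu[f]+\mu(f^2)\big)$;
\item[(b)] the function $h=\log(1+f\varphi)$ satisfies $\iint|h(x)-h(y)|\,dx\,dy\le K\big(1+\EE_\mu[f]\big)$.
\end{enumerate}
Then $\mu$ satisfies the Poincar\'e and log-Sobolev inequalities for Lipschitz functions, with constants depending only on $K$.
\end{lem}

\begin{proof}
Let $f\ge0$ satisfy $\mu(f^2)=1$ and $\mu(f=0)\ge\frac12$. We claim that $t:=\EE_\mu[f]^{-1/2}$ is bounded in terms of $K$. It is finite since $f$ is not constant, and we may assume $t\ge1$.

Let $Q=f^2\mu$ and $B=\{f\varphi\ge\frac12\}$, so that $Q(B)\ge\frac34$. Relative entropy decreases under restriction to the partition $\{B,B^c\}$. With (a), this gives
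$$Q(B)\log\frac1{\mu(B)}\le H(Q|\mu)+\log2\le3K,$$
and so $\mu(B)\ge e^{-4K}$. By the Cauchy-Schwarz inequality, any set $S$ has Lebesgue measure at least $\mu(S)^2/K$. Apply (b) to $tf$, and keep only $x\in B$ and $y\in\{f=0\}$ in the integral. We find
$$\frac{e^{-8K}}{K}\cdot\frac1{4K}\cdot\log\Big(1+\frac t2\Big)\le2K,$$
which proves the claim.

For a general $f$ with median $m$, the claim applied to the normalizations of $(f-m)_+$ and $(f-m)_-$ gives the Poincar\'e inequality. The log-Sobolev inequality then follows from (\textbf{F2}) and from (a) applied to $|f-\mu(f)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We check the assumptions of Lemma~\ref{lem:tight} twice, with $K$ depending only on $\Gamma$.

\textbf{Step 1. One particle.} For $\mu=\mu_i$, we have $\int\varphi^4\le M$. Assumption (a) follows from \eqref{eq:gs} and \eqref{eq:ent1} with $a=0$, and from the embedding $H^1(\T^3)\subset L^4(\T^3)$. Since $|\nabla h|\le\varphi|\nabla f|+\frac12|\nabla V_i|$ and $\T^3$ has diameter less than $1$,
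$$
\iint|h(x)-h(y)|\,dx\,dy\le\|\nabla h\|_1\le\EE_{\mu_i}[f]^{1/2}+\frac\Gamma2\|\nabla W\|_1 .
$$
This gives (b). Hence the $\mu_i$ satisfy the Poincar\'e and log-Sobolev inequalities with a constant $C_1=C_1(\Gamma)$.

\textbf{Step 2. $N$ particles.} For $\mu=\mu_N$, Lemma~\ref{lem:Z} gives $\int\varphi^4=Z_N(2)/Z_N(1)^2\le e^{24\Gamma^2}$. Assumption (a) follows from Step~1 and Lemmas~\ref{lem:defect} and~\ref{lem:Z}. For (b), note that $h_i:=\log\big(1+\mu_i(f)\,\varphi\,e^{V_i/2}\big)$ does not depend on $x^i$. The quantity $\log(1+s)$ is $1$-Lipschitz both as a function of $s\ge0$ and as a function of $\log s$, so
$$|h-h_i|\le|f-\mu_i(f)|\,\varphi+\tfrac12|V_i|.$$
The $N-1$ terms of $V_i$ are orthogonal in $L^2((\T^3)^N,dx)$, so $\int V_i^2dx=\Gamma^2\|W\|_2^2/(N-1)$. By (\textbf{F3}) and Step~1,
$$
\var_{dx}(h)\le\sum_i\|h-h_i\|_2^2\le2\sum_i\mu_N\big(\var_{\mu_i}(f)\big)+\frac12\sum_i\int V_i^2dx\le2C_1\EE_{\mu_N}[f]+3\Gamma^2 .
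$$
This gives (b), because the double integral there is at most $\sqrt{2\var_{dx}(h)}$.
\end{proof}

\section{Appendix: proof of the bounds \eqref{eq:num}}
By Parseval's identity, $\pi^2\|W\|_2^2=\sum_{k\ne0}|k|^{-4}$. The points with $|k|_\infty=1$ contribute $6+\frac{12}4+\frac89<10$. For $n\ge2$, there are $24n^2+2\le25n^2$ points with $|k|_\infty=n$, so the other points contribute at most $25(\frac{\pi^2}6-1)<17$. Hence $\|W\|_2^2\le27/\pi^2<3$.

For $x\ne0$, the function $y\mapsto W(x+y)-\frac{2\pi}3|y|^2$ is superharmonic on $\rr^3$. Its value at $0$ is therefore at least its mean over the ball $\{|y|<\frac12\}$. This ball embeds in $\T^3$ and has volume $\frac\pi6$, and the mean of $|y|^2$ over it is $\frac3{20}$. Since $\int W_-\,dx=\frac12\|W\|_1\le\frac{\sqrt3}2$, we get
$$W(x)\ge-\frac{3\sqrt3}\pi-\frac\pi{10}>-2 .$$

\begin{thebibliography}{99}

\bibitem{Aida} S. Aida, Uniform positivity improving property, Sobolev inequalities, and spectral gaps, \emph{J. Funct. Anal.} 158 (1998), 152--185.

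\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BM} S. Becker and A. Menegaki, preprint on uniform spectral gaps for Coulomb gases (2026), cited after \cite{GLNW,Ros}.

\bibitem{DGR} M. G. Delgadino, R. Gvalani and M. Rosenzweig, Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime, arXiv:2609.02743.

\bibitem{Dob} R. L. Dobrushin, The description of a random field by means of conditional probabilities and conditions of its regularity, \emph{Theory Probab. Appl.} 13 (1968), 197--224.

\bibitem{DJ} M. Duerinckx and P.-E. Jabin, Singular mean-field limits for fluctuations around equilibrium, arXiv:2605.28979.

\bibitem{GL} N. Gigli and M. Ledoux, From log Sobolev to Talagrand: a quick proof, \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 1927--1935.

\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux and L. Wu, From one particle to $N$ particles: uniform transport-information and log-Sobolev inequalities for Coulomb gases on the torus, arXiv:2610.35350.

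\bibitem{Mathieu} P. Mathieu, Quand l'in\'egalit\'e log-Sobolev implique l'in\'egalit\'e de trou spectral, \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, Springer, 1998, 30--35.

\bibitem{Mermin} N. D. Mermin, Exact lower bounds for some equilibrium properties of a classical one-component plasma, \emph{Phys. Rev.} 171 (1968), 272--275.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Ros} M. Rosenzweig, Uniform logarithmic Sobolev inequalities for the 2D Coulomb gas at the diffusive temperature scale, arXiv:2608.24863.

\bibitem{Rothaus} O. S. Rothaus, Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 64 (1985), 296--313.

\bibitem{WZ} Z. Wang and X. Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures, arXiv:2609.00867.

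\bibitem{Weissler} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, \emph{J. Funct. Anal.} 37 (1980), 218--234.

\bibitem{Wu} L. Wu, Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition, \emph{Ann. Probab.} 34 (2006), 1960--1989.

\end{thebibliography}

\end{document}
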